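# The Calogero-Moser systems of types $G_2$ and $F_4$ are Hitchin systems for $G_2$ and $F_4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hurtubise and Markman realised the elliptic Calogero-Moser system of any root system as a modified Hitchin system for a group which is not semi-simple. We show that for $G_2$ and $F_4$ it is an ordinary Hitchin system for the simple group itself, over a line with four marked points. This holds for every elliptic curve and all couplings, and the invariant polynomials of the Higgs field give all the commuting Hamiltonians. For $E_6,E_7,E_8$ we prove a restriction on the possible structure groups.

## 1. Introduction

Let $R$ be a root system of rank $r$, with Cartan algebra $\mathfrak h$, coroot lattice $Q^\vee$ and Weyl group $W$, and let $\Sigma$ be an elliptic curve. The Calogero-Moser Hamiltonian
$$CM=p\cdot p+\sum_{\alpha\in R}g_{|\alpha|}\,\wp(\alpha(x))\tag{1.1}$$
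is one of $r$ commuting meromorphic functions on $T^*(\Sigma\otimes Q^\vee)/W$.

In type $A$, Krichever's Lax matrix [K] makes this a Hitchin system on $\Sigma$; see [Do]. In type $BC_n$ it is a Hitchin system for $SL(2n)$ on a line with four marked points [ACL, DZ], and the other classical Hamiltonians are specialisations. In the exceptional types, the simple group has no coadjoint orbit of dimension $2r$, and its Hitchin systems on $\Sigma$ carry extra spin variables [Do, LOZ].

Hurtubise and Markman [HM] treated all root systems, at a threefold cost:

- their structure group is not reductive;
- the higher Hamiltonians appear only after an embedding into a larger system for $GL(N)$;
- the level sets are not compact.

Later constructions of the Hamiltonians use bundles on $\Sigma^r$ [HN] or Cherednik algebras [EFMV]. As far as I know, no exceptional case has been identified with the Hitchin system of a reductive group on a curve.

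We do this for $G_2$ and $F_4$, by keeping the simple group $G$ and changing the curve. Put $\ell=3$ for $G_2$ and $\ell=2$ for $F_4$. Let $\lambda_l,\lambda_s$ be the fundamental coweights of the long and short simple roots joined by the multiple bond. Choose
$$t\in\mathbb C-\{0,1\},\qquad \lambda_0,\lambda_\infty\in\{\lambda_l,\lambda_s\},\qquad m_0,m_\infty\in\mathbb C .$$
We call $m_0,m_\infty$ the masses. Consider the $G$-Higgs bundles on $\mathbb P^1$ of the following kind.

- The point $t$ is an orbifold point of order $\ell$. Its isotropy acts through an element with centraliser $SL(3)$, respectively $Spin(9)$.
- The Higgs field $\phi$ is holomorphic on the orbifold, except for simple poles at $1,0,\infty$.
- The residue at $1$ lies in the minimal nilpotent orbit.
- At $x=0,\infty$ there is a flag, that is, a reduction to the maximal parabolic defined by $\lambda_x$. The residue lies in $m_x\lambda_x+\mathfrak n_x$, where $\mathfrak n_x$ is the nilradical.

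For $m_x\ne0$, the last condition just says that the residue is conjugate to $m_x\lambda_x$.

**Theorem (1.2).** *Let $R$ be $G_2$ or $F_4$. For every choice of these data, the Hitchin system is symplectically birational to an elliptic Calogero-Moser system of type $R$, whose two couplings are non-zero multiples of $m_0^2$ and $m_\infty^2$.*

1. *The algebra of Hitchin Hamiltonians is identified with the algebra of all $r$ Calogero-Moser Hamiltonians. The general level set is an open subset of a Hitchin fibre, which is an abelian variety.*
2. *If $\lambda_0\neq\lambda_\infty$, the system is (1.1). Up to replacing $t$ by $1/t$,*
$$j(\Sigma)=\frac{27(1-t)(9t-1)^3}{t}\quad(G_2),\qquad j(\Sigma)=\frac{64(4t-1)^3}{t}\quad(F_4).$$
*Every elliptic curve and every pair of couplings occurs.*
3. *If $\lambda_0=\lambda_\infty$, it is the twisted system of [dP], in which the period lattices for the two root lengths differ by index $\ell$.*

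Thus $\phi$ is a Lax matrix with values in the Lie algebra of $R$. The proof does not give a closed formula for it in the coordinates $(x,p)$.

One would like such a theorem for every root system. I have not been able to decide this for $E_6,E_7,E_8$. Proposition (6.1) shows that, for transcendental $j(\Sigma)$, the structure group would need a factor of type $E$.

Section 2 collects the Lie theory, and section 3 describes the Hitchin base and fibres. In section 4 we show that at zero mass the system is free motion on an abelian variety modulo $W$; for the groups $GL(N)$, results of this kind are in [Gr]. In section 5 we compare two Poisson deformations of this quotient, in the spirit of [GK, Na], and prove the theorem. Section 6 concerns type $E$.

## 2. Invariants and nilpotent orbits

We identify $\mathfrak g$ with $\mathfrak g^*$. The letter $d$ runs over the degrees of $W$. We fix an integer $k$ and put $n_d=\lceil d/k\rceil$:

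| | $r$ | $\ell$ | $k$ | $d$ | $n_d$ |
|---|---|---|---|---|---|
| $G_2$ | 2 | 3 | 3 | 2, 6 | 1, 2 |
| $F_4$ | 4 | 2 | 4 | 2, 6, 8, 12 | 1, 2, 2, 3 |

*2.i. Two systems of basic invariants*

Let $I_2$ be the quadratic invariant, and $\Delta$ the product of the squares of the positive long roots. For $G_2$ put $I_6=\Delta$. For $F_4$ take the long roots to be $\pm x_i\pm x_j$. With $\sigma_j$ the elementary symmetric functions of the $x_i^2$, we have the basic invariants
$$\begin{aligned}I_2&=\sigma_1,\qquad I_6=\sigma_1\sigma_2-6\sigma_3,\qquad I_8=\sigma_2^2-3\sigma_1\sigma_3+12\sigma_4,\\ I_{12}&=72\sigma_2\sigma_4+9\sigma_1\sigma_2\sigma_3-27\sigma_3^2-27\sigma_1^2\sigma_4-2\sigma_2^3 .\end{aligned}$$
Here $I_8,I_{12}$ are the classical invariants of the quartic with roots $x_i^2$, and $27\Delta=4I_8^3-I_{12}^2$.

**Lemma (2.1).**

1. *Write a vector as $x\beta+y$, with $\beta$ a short root and $y\perp\beta$. Then $I_d$ has degree $2n_d$ in $x$. The leading coefficients, for $d>2$, are basic invariants of the stabiliser of $\beta$.*
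2. *Adding to $I_d$ multiples of $m^d$ and, if $d>2$, of $m^{d-2}I_2$, one obtains a polynomial $I_{d,m}$ vanishing to order $n_d$ at $m\lambda_s$.*
3. *If $I_d(v)=0$ whenever $k\nmid d$, then $v$ is regular if and only if $\Delta(v)\ne0$.*

*Proof.* For $G_2$ all three are immediate. Consider $F_4$.

1) Take $\beta=(1,0,0,0)$, and let $\sigma_j'$ refer to the last three variables. The leading coefficients are $\sigma_1'$, $\sigma_1'^2-3\sigma_2'$ and $9\sigma_1'\sigma_2'-27\sigma_3'-2\sigma_1'^3$.

2) Up to $W$ and scale, $\lambda_s=(1,1,1,0)$. The quartic has a triple root there, so $I_8$ and $I_{12}$ vanish to orders 2 and 3. The gradient of $I_6$ at $\lambda_s$ is a multiple of $\lambda_s$, so it can be cancelled using $I_2$.

3) Modulo $I_2,I_6$, both $\Delta$ and its analogue for the short roots are non-zero combinations of $I_8^3$ and $I_{12}^2$. Both vanish at $(1,i,0,0)$, where $I_2=I_6=0$ and $I_8=1$. So they are proportional. ∎

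There is a similarity of $\mathfrak h$ normalising $W$ and exchanging the two root lengths. It carries $I_d$ to a second system $I'_d$, for which the lemma holds with a long root $\theta$ and with $\lambda_l$.

*2.ii. A grading*

We use the following facts; see [CMc], [Fu, §5] and [RLYG].

Grade $\mathfrak g=\bigoplus_{|j|<k}\mathfrak g(j)$ by $\lambda_l$, and let $L$ be the Levi subgroup. Then $\mathfrak g(1)$ is the space of binary cubics, respectively of pairs of plane conics. Its open $L$-orbit is the complement of the irreducible discriminant $\delta=0$. An element of this orbit has $k$ zeros (roots, or base points), and its stabiliser in $L$ is $S_k$.

Such an element lies in the distinguished nilpotent orbit $\mathbb O=G_2(a_1)$, respectively $F_4(a_3)$, of dimension 10, respectively 40. This is the Richardson orbit of both parabolics $P_l,P_s$ defined by $\lambda_l,\lambda_s$. Its boundary is irreducible, of codimension two.

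Write $\mathfrak g_{[j]}$ for the grading reduced modulo $k$. It is conjugate to the principal grading modulo $k$. Let $\mathcal S$ be the Kostant slice of a principal $\mathfrak{sl}_2$-triple lying in degrees $[1],[0],[-1]$.

**Lemma (2.2).** *Write $Y=e+F\in\mathfrak g_{[1]}=\mathfrak g(1)\oplus\mathfrak g(1-k)$.*

1. *If $\Delta(Y)\neq0$, then $\delta(e)\ne0$, and the stabiliser of $Y$ in $L$ is the normal subgroup of order $k$ of $S_k$.*
2. *On $\mathcal S\cap\mathfrak g_{[1]}$, $\delta(e)$ is a non-zero constant times $\Delta(Y)$.*
3. *If $\delta(e)\neq0$, the fibre of $T^*(G/P)\to\overline{\mathbb O}$ over $e$ is a point for $P_l$, and the set of zeros of $e$ for $P_s$. For both parabolics, the fibres over the boundary have positive dimension. A power of the ample generator of ${\rm Pic}(G/P)$ is equivariantly trivial over $\mathbb O$.*

*Proof.* 1) By (2.1), $Y$ is regular semi-simple. If $\delta(e)=0$, some non-zero $u\in\mathfrak g(-1)$ is orthogonal to $[\mathfrak g(0),e]$, so that $[e,u]=0$. Also $[F,u]\in\mathfrak g(-k)=0$. Then $Y$ commutes with a non-zero nilpotent element, which is impossible.

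The grading automorphism acts on the torus $T=Z_G(Y)$ as a regular element $w$ of order $k$. Its eigenvalues are $e^{2\pi i(1-d)/k}$ [Sp]. So the stabiliser $T^w$ has order $\det(1-w)=k$. It contains the kernel of the action of $S_k$ on $\mathfrak g(1-k)$, with equality for general $F$, and hence always.

2) By 1), $\delta(e)$ divides $\Delta(Y)$. The $I_d$ with $k\mid d$ are coordinates on $\mathcal S\cap\mathfrak g_{[1]}$, so $\Delta$ is irreducible there. It suffices to show that $\delta(e)=0$ at the regular nilpotent point $e+F$. Otherwise $F\neq0$, since $\mathbb O$ is not the regular orbit. For $c\ne0$, the element $e+cF$ is conjugate to a multiple of $e+F$, and so is nilpotent. As $e$ has finite stabiliser in $L$, this gives infinitely many nilpotent $L$-orbits in $\mathfrak g_{[1]}$, contrary to [Vi].

3) The fibre over $e$ is a single orbit of the component group $S_k$. For $P_l$ it contains a fixed point. The nilradical of $P_s$ meets $\mathfrak g(1)$ in the elements vanishing at a given point. So the $k$ zeros of $e$ form an invariant subset of the fibre, and hence all of it.

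Since $\mathbb O$ is distinguished, the open orbit of $T^*(G/P)$ has finite equivariant Picard group. This proves the last assertion, and shows that the complement of the open orbit contains a divisor. The map is semi-small [BM], so this divisor maps onto the boundary. ∎

## 3. The Hitchin system

Let $\mathcal M$ be the stack of Higgs bundles of section 1, with the masses allowed to vary. The group $\mathbb C^*$ scales $\phi$, the masses and the symplectic form, all with weight one. The flags give line bundles $\mathcal L_0,\mathcal L_\infty$. We write $\eta$ for the semi-simple part of $\phi$, viewed as a multivalued one-form with values in $\mathfrak h$.

*3.i. The base*

**Lemma (3.1).** *The differential $I_d(\phi)$ has a pole of order at most $n_d$ at $t$, and so does $I_d'(\phi)$ at $1$. If $\lambda_0=\lambda_s$, then $I_{d,m_0}(z\phi/dz)=O(z^{n_d})$. The same holds with $I'$ if $\lambda_0=\lambda_l$, and likewise at $\infty$.*

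*Proof.* By continuity it suffices to treat general germs. At $0$, for $m_0\neq0$, the semi-simple part of $z\phi/dz$ is $m_0\lambda_0+O(z)$, and (2.1) applies.

At $1$, put $u=z-1$ and take the residue to be $e_\theta$. Split $\mathfrak g$ by the parity of the weights of $\theta^\vee$. The even part is $\mathfrak{sl}_2\oplus\mathfrak g'$. Give $u^nY$ the degree $n+{\rm wt}(Y)/4$. The lowest term of $u\phi/du$ is then $e_\theta+cu\,e_{-\theta}$, of degree $1/2$. For $c\neq0$ it acts invertibly on the odd part. Odd elements of positive degree are holomorphic, so successive gauge transformations remove the odd part of $\phi$.

At $t$, for $G_2$, put $u=z-t$. Then $u\phi/du=u^{1/3}v+u^{2/3}v^*+\cdots$, with $v,v^*$ in the two three-dimensional representations of $SL(3)$. If $\langle v,v^*\rangle\ne0$, we may take $v=e_\beta$ and $v^*=ce_{-\beta}$. The same argument applies, with $\beta^\vee$ and the degree $n+{\rm wt}(Y)/12$.

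For $F_4$, we have $u\phi/du=u^{1/2}v+\cdots$, with $v$ in the spin representation. If $v\cdot v\ne0$, then $v$ is semi-simple and conjugate to a multiple of $\beta$. We can conjugate $\phi$ into its centraliser $\mathbb Cv\oplus\mathfrak g'$, where $\mathfrak g'=\mathfrak{so}_7\subset\mathfrak{so}_9$.

In each case $\phi$ is the sum of a rank one part and a holomorphic form with values in $\mathfrak g'$. The Weyl group of $\mathfrak g'$ is the stabiliser of the root concerned. So the component of $\eta/du$ along that root has order $u^{-1/2}$, and the orthogonal component is bounded. Now use (2.1). ∎

Let $\mathcal B$ be the space of masses and differentials satisfying these conditions. Once the invariants of degree less than $d$ are fixed, the choices in degree $d$ are the sections of a torsor under
$$K^d\big((d-n_d)(0+\infty)+n_d(1+t)\big)\simeq\mathcal O_{\mathbb P^1}.$$
They therefore form an affine line. Hence $\mathcal B$ is an affine space, with coordinates $m_0,m_\infty$ and one coordinate $H_d$ of each weight $d$. Let $f:\mathcal M\to\mathcal B$ be the Hitchin map.

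Let $B\simeq\mathbb C^r$ be the locus $m_0=m_\infty=0$. The conditions at $0$ and $\infty$ then say that every invariant of degree $D$ has a pole of order at most $(1-1/k)D$. So $B$ does not depend on $\lambda_0,\lambda_\infty$. Since a non-zero section of $\mathcal O_{\mathbb P^1}$ vanishes nowhere, we also have:

**(3.2)** *The values of the basic invariants at any unmarked point are coordinates on $B$. So are their leading coefficients, as in (3.1), at any marked point.*

Put $N=(1-1/k)|R|/2$. For $x=0,\infty$, let $s_x$ be the coefficient of the pole of order $N$ of $\Delta(\phi)$ at $x$. By (3.2), it is an irreducible polynomial on $B$, of weight $|R|/2$.

**Lemma (3.3).** *The polynomials $s_0,s_\infty$ are not proportional.*

*Proof.* Suppose they are. We list pole orders at $(0,\infty,1,t)$.

For $G_2$ there is a point with $s_0=s_\infty=0$ and $H_2\neq0$. There $\Delta(\phi)$ has poles of orders at most $(3,3,3,2)$. Their sum is less than 12, so $\Delta(\phi)=0$. But $H_2\ne0$ forces a triple pole at 1.

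For $F_4$, the two hypersurfaces have the same singular locus. So there is a point with $H_2\neq0$ at which the leading coefficients of $I_8,I_{12}$ vanish at both $0$ and $\infty$. Now $\Delta(\phi)$ has poles of orders at most $(16,16,9,6)$, with sum less than 48. Thus $4I_8(\phi)^3=I_{12}(\phi)^2$. But $I_8(\phi)\neq0$, since $I_8(\theta)\neq0$, and its pole orders are at most $(5,5,4,2)$, with sum 16. It therefore has a pole of the odd order 5 at $0$, a contradiction. ∎

*3.ii. Germs*

**Lemma (3.4).** *Let $b\in B$.*

1. *If $H_2\ne0$, there are germs at $1$ and $t$ with invariants $b$, locally holomorphic in $b$. For general $b$ they are unique up to isomorphism.*
2. *At $x=0,\infty$ there is a germ with a $P_l$-flag, holomorphic in $b$, whose residue lies in $\mathbb O$ exactly when $s_x\ne0$. Near a general point of $s_x=0$, it also has a $P_s$-flag holomorphic in $b$.*
3. *If $s_x\neq0$, the germ at $x$ is unique up to isomorphism, and the local monodromy of $\eta$ fixes no non-zero vector. The component group of the automorphisms of the germ permutes its $k$ flags of type $P_s$ simply transitively.*

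*Proof.* 1) By (2.1), the pole conditions and $H_2\ne0$ force $\eta$ to have the form found in the proof of (3.1). The rank one part is determined up to gauge by its quadratic invariant. For the other part, use the Kostant section of $\mathfrak g'$. For general $b$, (3.2) shows that this part is regular semi-simple at the marked point, which gives uniqueness.

2) Put $z=\zeta^k$. Conjugation by $\lambda_l(\zeta)$ turns $z\phi/dz$ into $\zeta Y(\zeta)$, where
$$Y(\zeta)=\sum_{j\ge0}Y_j\zeta^j,\qquad Y_j\in\mathfrak g_{[j+1]},\qquad \Delta(Y_0)=s_0 .$$
Every such series occurs. Take $Y(\zeta)$ to be the point of $\mathcal S$ with the prescribed invariants. By (2.2), $\delta$ is then a multiple of $s_0$. As the discriminant has a simple zero, the monodromy of the $k$ flags of type $P_s$ around $s_0=0$ is a transposition. One of them is therefore single valued, and extends across the general point.

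3) Any germ has its residue in $\overline{\mathbb O}$, so it admits a $P_l$-flag and has the form above. Now $Y_0$ is regular semi-simple, and the monodromy is the element $w$ in the proof of (2.2). Two such series with the same invariants are conjugate. The conjugation can be made equivariant under $\zeta\mapsto e^{2\pi i/k}\zeta$, because $1-w$ is surjective on $T$. The component group of the automorphisms is $T^w$, and (2.2) applies. ∎

*3.iii. The fibres*

Let $\tilde C_b$ be the normalised cameral curve, that is, the $W$-cover of $\mathbb P^1$ on which $\eta$ is single valued. Its Prym variety has holomorphic forms $H^0(\tilde C_b,\mathfrak h\otimes K)^W$. Put $B^\flat=B-\{s_0=s_\infty=0\}$; its complement has codimension two.

**Proposition (3.5).**

1. *Over an invariant neighbourhood of $B^\flat$ in $\mathcal B$, the stack $\mathcal M$ is Deligne-Mumford and $f$ is proper. It is smooth over the plane of masses, with symplectic fibres of dimension $2r$.*
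2. *The general fibre over $B$ is connected and is isogenous to the Prym variety. The map $\xi\mapsto\partial_\xi\eta$ identifies $T_bB$ with $H^0(\tilde C_b,\mathfrak h\otimes K)^W$, and the periods of $\eta$ are action variables.*
3. *Near a general point of $s_x=0$ in $B$, the map $f$ has a holomorphic section. The fibre there contains a curve on which $\mathcal L_x$ has non-zero degree. Over $s_x\neq0$ in $B$, the bundle $\mathcal L_x$ is torsion.*

*Proof.* 1) The anisotropic locus is the open set where the discriminant is not identically zero and the monodromy of $\eta$ fixes no non-zero vector. Over it, the ordinary stack of Higgs bundles with poles is Deligne-Mumford and proper, with relatively ample determinant bundle ([Fa], [Ng, §6.1]).

Apply this on the cyclic cover of degree $\ell$ branched at $1$ and $t$. By (3.4), $B^\flat$ lies in the anisotropic locus. Properness is preserved by passing to fixed points of the deck group, adding flags, and imposing closed conditions on the residues. The residue at 1 cannot vanish over $B^\flat$: counting poles, one degree at a time, would give $b=0$.

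The fibres over the masses are symplectic reductions [Ma] with finite stabilisers, so they are smooth. Their dimension is $6+6+2\cdot10-28=4$, respectively $16+16+2\cdot40-104=8$.

2) Glue the germs of (3.4), along small annuli, to the Kostant section over the rest of the curve. The possible gluings form a torsor under a family of tori over an annulus. Such a torsor is trivial, also when $b$ varies in a small ball. This gives local sections of $f$.

For general $b$, (3.2) shows that the discriminant has simple zeros away from the marked points. So the germ of $\phi$ is unique up to isomorphism at every point. The usual abelianisation argument ([Ng, §4]) now applies. The adelic points of the centraliser torus act transitively on the fibre, the abelian part of the resulting group is isogenous to the Prym variety, and its component group is a quotient of the coinvariants of $Q^\vee$ under the monodromy group $\Gamma$ of $\eta$.

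The group $\Gamma$ is normal in the monodromy over $\mathbb P^1\times B$, which is $W$ by (3.2). It contains a long reflection, at 1, and a short one, at $t$. Hence $\Gamma=W$, and the fibre is connected. Being complete, it is isogenous to the Prym variety.

The local forms of $\eta$ show that $\partial_\xi\eta$, taken at fixed $z$, is holomorphic on $\tilde C_b$. The map $\xi\mapsto\partial_\xi\eta$ is injective, and hence bijective. The Hamiltonian flows act on the bundle by the differentials of the invariant polynomials ([HM, (3.6)]). This says that the transpose of our map sends a covector to its Hamiltonian vector field, which is the assertion on action variables.

3) The same gluing gives the section. Its residue at $x$ lies in the boundary of $\mathbb O$ when $s_x=0$. By (2.2), the flag then moves in a complete curve in $G/P$. The last assertion follows from (2.2) and (3.4). ∎

## 4. The system at zero mass

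*4.i. The periods*

**Proposition (4.1).** *The general fibres of $f$ over $B$ are all isomorphic to one abelian variety $X$.*

*Proof.* Let $\rho(b)$ be the Gram determinant of the forms $\partial\eta/\partial H_d$ for the $L^2$ norm. It is defined on a dense Zariski open set. In terms of action coordinates $a$ and the period matrix $\tau$,
$$\rho={\rm const}\cdot|\det(\partial a/\partial H)|^2\det{\rm Im}\,\tau .$$
Hence
$$\psi=-\log\big(\rho\,|s_0s_\infty|\big)$$
is plurisubharmonic, and is pluriharmonic only if $\tau$ is constant. This is the usual positivity of the Hodge bundle; compare [Fr]. Under $\mathbb C^*$, $\rho$ has weight $-2\sum(d-1)=-|R|$. So $\psi$ is invariant.

We claim that $\psi$ is locally bounded above outside a subset of codimension two. It then extends to an invariant plurisubharmonic function on $B$. Such a function has a maximum at the origin and is constant, which proves the proposition.

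By (3.2), $|\partial_\xi\eta(z)|\ge c|\xi|$ for $z$ in a fixed disc of unmarked points and $b$ in a compact set. Thus
$$\|\partial_\xi\eta\|^2\ge c|\xi|^2 .\tag{4.2}$$
This proves the claim where $s_0s_\infty\neq0$.

Now work near a smooth point of $s=s_0=0$, and trivialise $K$ by $dz$. We have $\Delta(\eta)=z^{-N}(s+O(z))$. On the annulus $\epsilon|s|/2\le|z|\le\epsilon|s|$, with $\epsilon$ small and fixed,
$$|\Delta(\eta)|\ge c|z|^{1-N},\qquad |\partial_\xi\log\Delta(\eta)|\ge c\,\frac{|ds(\xi)|}{|s|}-C|\xi| .$$
Consider the numbers $\alpha(\eta)^{-2}$, for $\alpha$ long and positive. Their $j$-th elementary symmetric function is $P_j(\eta)/\Delta(\eta)$, with $P_j$ an invariant of degree $|R|/2-2j$. The pole order of $P_j(\eta)$ is an integer not exceeding $N-2j(1-1/k)$. Since $k>2$, it is at most $N-j-1$.

So the $j$-th symmetric function is $O(|z|^j)$ on the annulus, and $|\alpha(\eta)|\geq c|z|^{-1/2}$ there. As $\partial_\xi\log\Delta=2\sum\alpha(\partial_\xi\eta)/\alpha(\eta)$, we get
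$$|\partial_\xi\eta|\ge c|z|^{-1/2}|\partial_\xi\log\Delta| .$$
Integrating over the annulus and using (4.2),
$$\|\partial_\xi\eta\|^2\ge c\big(|\xi|^2+|ds(\xi)|^2/|s|\big).$$
Hence $\rho\ge c/|s|$. The same argument applies to $s_\infty$, and (3.3) completes the proof of the claim. ∎

Since $\psi$ and $\tau$ are constant, we have also proved
$$|\det(\partial a/\partial H)|^2={\rm const}/|s_0s_\infty| .\tag{4.3}$$

**Proposition (4.4).** *The monodromy group of the family is isomorphic to $W$, in its reflection representation. The action variables identify $B$ with $\mathfrak h/W$, and the divisors $s_x=0$ with the two orbits of mirrors.*

*Proof.* The space $V$ of holomorphic forms is flat. The monodromy group $W_1\subset GL(V)$ preserves a lattice and the $L^2$ norm, so it is finite. The class $a=[\eta]\in V$ has weight one. By (3.1), its norm is continuous on $B$ and vanishes only at the origin. So $a$ defines a finite morphism $B\to V/W_1$.

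Let $\tilde B\to B$ be the normalised monodromy cover, and $a:\tilde B\to V$ the induced finite map. Take a divisor $u=0$ of $\tilde B$, with ramification index $n$ over $s=0$. Its inertia group acts faithfully on $V$, by reflections. A coordinate normal to its image is $u^e$ times a unit, with $e$ prime to $n$. Then $\det(\partial a/\partial H)$ has order $e/n-1$ in $s$.

By (4.3), $e=1$, with $n=2$ over $s_0s_\infty=0$ and $n=1$ elsewhere. Thus $\tilde B\to V$ is étale in codimension one, and so is an isomorphism.

Consequently $W_1$ is a reflection group with the same degrees as $W$. It has two orbits of mirrors, each with $|R|/4$ elements. If it were reducible, it would have two factors, each with one orbit of mirrors and with $\sum(d-1)=|R|/4$. For $G_2$ this is numerically impossible. For $F_4$ one factor would have degrees $2,12$; it would be dihedral, with two orbits. So $W_1$ is irreducible. Having a quadratic invariant, it is a Coxeter group, and is determined by its degrees. ∎

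*4.ii. The lattice*

Write $X=\mathfrak h/\Lambda$ and $\Lambda_\alpha=\{u\in\mathbb C:u\alpha^\vee\in\Lambda\}$. The lattice $\Lambda_\alpha$ depends only on the length of $\alpha$; call the two lattices $\Lambda_l,\Lambda_s$. We recall how they determine $\Lambda$ (compare [Po]).

A Coxeter element $c$ has $\det(1-c)=1$. So $\Lambda=(1-c)\Lambda$ is the sum of the $\Lambda_\alpha\alpha^\vee$ over the simple roots. Invariance under $W$ gives
$$\ell\Lambda_s\subset\Lambda_l\subset\Lambda_s .$$
Every root lies in a root system $A_2$ made of roots of its own length, so $\alpha(\Lambda)=\Lambda_\alpha$. It follows that the fixed locus of each reflection in $X$ is connected.

If $[\Lambda_s:\Lambda_l]=1$, then $X=\Sigma\otimes Q^\vee$ with $\Sigma=\mathbb C/\Lambda_s$. If the index is $\ell^2$, the same holds for the dual root system, which is isomorphic to $R$. Index $\ell$ is the twisted case.

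**Proposition (4.5).** *The index is $\ell$ if and only if $\lambda_0=\lambda_\infty$. Otherwise $j(\Sigma)$ is as in (1.2), and takes every value.*

*Proof.* Start with $\lambda_0=\lambda_\infty=\lambda_l$. By (3.4) and (3.5), changing $\lambda_0$ to $\lambda_s$ replaces the fibre by a connected étale cover with group $T^w$. So it replaces $\Lambda$ by an invariant sublattice $\Lambda'$ of index $k=\ell^{r/2}$.

The group $T^w$ depends only on the germ at $0$, so it has no monodromy around $s_\infty=0$. For the corresponding roots, $\Lambda_\alpha\alpha^\vee=(1-s_\alpha)\Lambda$ therefore lies in $\Lambda'$. Thus one of $\Lambda_l,\Lambda_s$ is unchanged, and the other shrinks by index $\ell$. Changing $\lambda_\infty$ does the same with the roles exchanged. Both moves are possible only if the original index is $\ell$. This proves the first assertion.

To find $\Sigma$, specialise to a general point of the locus where $I_d(\phi)=0$ for $k\nmid d$. There $\eta=v\varpi$, with $v$ a constant regular vector and
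$$\varpi=z^{1/k-1}\big((z-1)(z-t)\big)^{-1/k}dz .$$
The monodromy at each of the four points is $w^{\pm1}$, so the Prym variety still has dimension $r$. Its cycles avoid the marked points and persist for nearby $b$. It is therefore isogenous to $X$.

So the period ratio $\tau(t)$ of $\Sigma$ is a ratio of constant linear combinations of the periods of $\varpi$. It is not constant, since $\varpi$ and $\partial_t\varpi$ span an eigenspace with both Hodge types. The periods of $\varpi$ satisfy the hypergeometric equation with exponent differences $0,0$ at $t=0,\infty$, and $1-2/k=1/\ell$ at $t=1$.

Hence $\tau$ is the Schwarz map of the triangle group $(\ell,\infty,\infty)$. This group lies in $PSL_2(\mathbb Z)$, so the disc on which it acts is the upper half plane. Comparing areas, its index is $\ell+1$. With this index and signature it is conjugate to $\Gamma_0(\ell)$.

Thus $t$ is the coordinate on $X_0(\ell)$ with cusps at $0,\infty$ and elliptic point at 1, which gives the formulae. These rational functions have degree greater than one, have poles at $0,\infty$, and are unramified at 1. So they take every finite value on $\mathbb C-\{0,1\}$. ∎

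*4.iii. The total space*

Let $M$ be the coarse space of $\mathcal M$ over $B^\flat$, and put $Z=T^*X/W=(X\times\mathfrak h)/W$. Over the general point of each divisor $s_x=0$, the singular locus of $Z$ is irreducible, of transversal type $A_1$.

**Proposition (4.6).** *There is an invariant open set $B'\subset B^\flat$, with complement of codimension at least two, over which there is an equivariant birational Poisson morphism $\pi:M\to Z$. It contracts one divisor over each $s_x=0$, and is generically the minimal resolution there. If $e_x$ is the exceptional curve, then $\deg\mathcal L_y|_{e_x}\neq0$ exactly when $x=y$.*

*Proof.* Where $s_0s_\infty\ne0$, the action variables are local coordinates, and their flows define an action of $X$. A faithful action of an abelian variety has finite stabilisers. So $f$ is a submersion there, and $M$ pulls back to an $X$-torsor over $\mathfrak h_{\rm reg}$. The centres of symmetry of a relatively ample line bundle reduce its structure group to a finite group of translations.

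Near a general point of a mirror, the section of (3.5) becomes a meromorphic map to $X$ on a finite cover. Such a map is holomorphic. Its value on the mirror is fixed by the monodromy translation, which is therefore trivial. Loops around the mirrors generate $\pi_1(\mathfrak h_{\rm reg})$, so the torsor is $X\times\mathfrak h_{\rm reg}$.

The group $W$ acts on $X$ by affine maps, and the same sections show that each reflection has a fixed point. The simple roots are independent, so the simple reflections have a common fixed point, which we take as origin. The symplectic form is $da\wedge dx$ plus a two-form of weight one on $\mathfrak h_{\rm reg}$. Pulling back by the local sections shows that this two-form is holomorphic on $\mathfrak h$, so it is zero. Thus $M$ and $Z$ agree where $s_0s_\infty\neq0$.

The volume form vanishes nowhere on $M$. So a component of $f^*(s_x)$ which dominates $s_x=0$ has discrepancy zero over $Z$. There are only two such divisors. One is the divisor $F$ of $Z$ itself, of multiplicity two. The other is the exceptional divisor $E$ of the $A_1$ singularity, of multiplicity one.

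By (3.5), a power of $\mathcal L_x$ is represented by a divisor supported on $f^*(s_x)$, and is not numerically trivial on the fibres. Hence both divisors occur on $M$, and $\mathcal L_x$ is represented by a combination which is not proportional to $f^*(s_x)=2F+E$.

The pair $(Z,F)$ is purely log terminal, as it is locally a quotient of a smooth pair, étale in codimension one. It is crepant to $(M,F+\frac12E)$. So $(M,\frac12E)$ is Kawamata log terminal. The normalised pull-back of $M$ to $\mathfrak h$ is locally the double cover branched along $E$, so it has log terminal singularities. A rational map from such a variety to an abelian variety is regular [HMc]. We obtain a morphism to $X\times\mathfrak h$, which descends to $\pi$.

Finally, $E\cdot e_x=-2$ and $(2F+E)\cdot e_x=0$, so $\mathcal L_x$ has non-zero degree on $e_x$. The other line bundle is torsion near $e_x$. ∎

## 5. The Calogero-Moser Hamiltonians

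*5.i. The Calogero-Moser deformation of $Z$*

We use the classical form of the results of [Et] and [EFMV, §§3, 6]. For $W$-invariant constants $c_\alpha$, the spherical Cherednik algebras form a sheaf of filtered Poisson algebras on $X/W$. Its associated graded is the sheaf of functions on $T^*X/W$. Away from the mirrors it is that sheaf itself. The Calogero-Moser Hamiltonians are commuting global sections, whose symbols are basic invariants. The quadratic one is
$$p\cdot p-\sum_{\alpha>0}c_\alpha^2\,(\alpha\cdot\alpha)\,\wp(\alpha(x)\,|\,\Lambda_\alpha).$$

Let $\mathcal Z$ be the spectrum of the Rees algebra. It is a flat $\mathbb C^*$-equivariant family over a line with coordinate $m$, with couplings $mc_\alpha$ and central fibre $Z$. The Hamiltonians and $m$ define a map $g:\mathcal Z\to\mathbb C^{r+1}$. The map to $X/W\times\mathbb C^{r+1}$ is finite, since it is graded and is finite modulo $m$. So $g$ is projective.

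Let $\mathcal A_2$ be the pull-back of an ample line bundle on $X/W$. For $n>0$, the graded module $g_*\mathcal A_2^n$ is free. Indeed, modulo $m$ there is no higher cohomology, and $(H^0(X,\mathcal A_2^n)\otimes\mathbb C[\mathfrak h])^W$ is free over $\mathbb C[\mathfrak h]^W$.

*5.ii. Rigidity*

From now on $Z$ is restricted to $B'$, which we shrink to lie where at most one mirror passes. Its projection is again called $f$, and $q:\mathfrak h'\to B'$ is the quotient map. Note that $\mathfrak h'$ is simply connected, and that holomorphic forms on it extend to $\mathfrak h$.

We use the local theory of Poisson deformations of an $A_1$ singularity [Na, §§1, 3]. Along each component of the singular locus, a formal Poisson deformation of $Z$ is locally
$$\{uv=w^2-\kappa(m)\}\times\mathbb C^{2r-2},$$
for a unique series $\kappa$. If the deformation is blown down from one of the resolution, then $\kappa$ is a non-zero constant times the square of the period of the symplectic form on the exceptional curve. For $\mathcal Z$, the rank one Cherednik algebra gives $\kappa={\rm const}\cdot c_\alpha^2m^2$, with a non-zero constant.

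**Proposition (5.1).** *Let $Z_1,Z_2$ be equivariant formal Poisson deformations of $Z$, with $m$ and the symplectic forms of weight one. Suppose that they have the same series $\kappa$, and that on each the coordinates of $B$ lift to commuting functions. Let $\mathcal A_1,\mathcal A_2$ be equivariant line bundles on them, with the same relatively ample restriction to $Z$. Then there is an equivariant Poisson isomorphism $Z_1\simeq Z_2$, equal to the identity on $Z$, under which $\mathcal A_1\simeq\mathcal A_2$ locally over $B'$.*

*Proof.* We work in the analytic topology. Suppose that the isomorphism is given modulo $m^j$, with $j\ge1$. Local Poisson vector fields on $Z$ are Hamiltonian, so local automorphisms lift. The series $\kappa$ agree, so the isomorphism extends modulo $m^{j+1}$ locally on $Z$. The extensions form a torsor under $\mathcal O_Z/\mathbb C$.

The obstruction to extending locally over $B'$ is a section of $R^1f_*(\mathcal O_Z/\mathbb C)$, of weight $1-j$. We have
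$$R^if_*\mathcal O_Z=\big(q_*\mathcal O\otimes H^i(X,\mathcal O)\big)^W,\qquad R^if_*\mathbb C=\big(q_*H^i(X,\mathbb C)\big)^W.$$
The image of the obstruction in $R^2f_*\mathbb C$ vanishes for $j>1$, as that sheaf has weight zero. For $j=1$, it is the difference of the first variations of the symplectic classes on a fibre. This vanishes too, since the fibres remain Lagrangian. The obstruction is thus a holomorphic function $\mathfrak h\to H^1(X,\mathcal O)$, modulo constants, of weight at most zero. So it vanishes.

Over small open sets of $B'$, the extensions now form a torsor under the invariant one-forms $\chi+\gamma$, where $\chi$ is a closed form on $\mathfrak h'$ and $\gamma\in H^0(X,\Omega^1)$. Enlarge this torsor by allowing all $\chi$, that is, all infinitesimal translations along the fibres.

Changing the extension by $\chi$ changes the difference of the line bundles, in $R^1f_*\mathcal O_Z$, by contraction with the polarisation. This contraction is an isomorphism. So the extensions which match the line bundles form a torsor under $(q_*H^0(X,\Omega^1))^W$. This sheaf has $H^1=0$, because $\mathfrak h'$ is simply connected. It has $H^0=0$, because $W$ has no invariant vector.

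There is therefore a unique global extension matching the line bundles, and by uniqueness it is equivariant. It changes the symplectic form by $m^j$ times a holomorphic two-form on $\mathfrak h'$ of weight $1-j$. That form is zero, so the extension is Poisson. ∎

*5.iii. Proof of Theorem (1.2)*

Fix the masses, and restrict $\mathcal M$ to the line $m\mapsto(mm_0,mm_\infty)$. Its coarse space gives a formal Poisson deformation of $M$. Both $M$ and $Z$ have quotient singularities, so $R\pi_*\mathcal O_M=\mathcal O_Z$. The deformation therefore blows down to a deformation $Z_1$ of $Z$.

By the Duistermaat-Heckman formula, the class of the symplectic form varies as
$$m\big(m_0\,c_1(\mathcal L_0)+m_\infty\,c_1(\mathcal L_\infty)\big),$$
up to non-zero normalising constants. By (4.6), the series $\kappa$ of $Z_1$ over $s_x=0$ is a non-zero constant times $m_x^2m^2$. Choose the two constants $c_\alpha$, proportional to $m_0$ and $m_\infty$, so that the completion $Z_2$ of $\mathcal Z$ has the same series.

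Twist a power of a relatively ample equivariant line bundle on $\mathcal M$ by powers of $\mathcal L_0,\mathcal L_\infty$, so that it has degree zero on $e_0$ and $e_\infty$. This is possible by (4.6). It remains ample on the general fibre, and a power $\mathcal A_1$ of it descends to $Z_1$. The invariant part of ${\rm Pic}\,X$ has rank one. So after taking powers and twisting by a character, $\mathcal A_1$ and $\mathcal A_2$ agree on $Z$.

Proposition (5.1) now gives a formal isomorphism. It remains to show that it is algebraic.

The Calogero-Moser Hamiltonians become homogeneous power series in $m$, with coefficients holomorphic on $B'$. They are therefore polynomials in $m$ and the $H_d$. Modulo $m$ they are coordinates on $B$. So the two algebras of Hamiltonians coincide, and we may identify the two bases.

The bundles $\mathcal A_1,\mathcal A_2$ differ by a line bundle $\mathcal N$ on the formal neighbourhood of $B'$, trivial modulo $m$. Near $B'$ their direct images are algebraic vector bundles, since the higher cohomology vanishes. These have trivial determinants, being defined on open subsets of affine space. Hence $\mathcal N$ is torsion. Being trivial modulo $m$, it is trivial, and equivariantly so.

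A homogeneous algebraic section of $f_*\mathcal A_1^n$, defined near $B'$, thus gives a homogeneous formal section of the free module $g_*\mathcal A_2^n$. As above, this section is polynomial. We obtain an injective homomorphism of the algebras of sections. The ranks agree in each degree $n$, so it is an isomorphism over the function field of the base.

The two families are therefore isomorphic over a dense invariant open subset of the base. The isomorphism is symplectic, since it is so formally. An invariant open set meets $m=1$, and restricting there gives the required isomorphism. The general fibre is smooth, projective, connected and Lagrangian, so it is an abelian variety. Assertions 2 and 3 follow from (4.5). ∎

**Example.** For $G_2$, take $\lambda_0=\lambda_s$ and $\lambda_\infty=\lambda_l$, and normalise so that $I_6+I'_6=I_2^3$. The cameral curves of (1.1) are then
$$I_2=\frac{Q(z)\,dz^2}{z^2(z-1)(z-t)},\qquad I_6=\frac{U(z)\,dz^6}{z^4(z-1)^3(z-t)^2},$$
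where $Q$ is quadratic, $U$ and $V$ are cubic, and
$$z^2(z-t)\,U+(z-1)\,V=Q^3 .$$
The extreme coefficients of $Q$ give the two couplings. Its middle coefficient and the free parameter in $(U,V)$ are the two Hamiltonians.

## 6. The root systems of type $E$

Let $R=E_n$ and $X=\Sigma\otimes Q^\vee$. Section 5.i applies to this case too. Let $K$ be the function field of the Calogero-Moser base, and $A$ the abelian variety over $K$ which acts on the generic fibre.

Suppose that the system is a Hitchin system for a semi-simple group $G'$ on a curve $C$, with generically regular semi-simple Higgs fields. Then $A$ is isogenous over $K$ to the Prym variety of a cameral cover of $C$, whatever poles are allowed.

**Proposition (6.1).** *Let $j(\Sigma)$ be transcendental. If $A$ is isogenous over $K$ to such a Prym variety, then $G'$ has a factor $E_{n'}$ with $n'\ge n$.*

*Proof.* The commutator subgroup of $W$ is perfect and acts irreducibly on $\mathfrak h$. Modulo its centre it is a simple group $S$, whose smallest permutation degree is $\nu=27,28,120$ for $n=6,7,8$. By [KP], $S$ is not a subquotient of a symmetric group of smaller degree.

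Over $K(m)$, the variety $A$ has good reduction at $m=0$, namely the twist of $X$ by $\mathfrak h\to\mathfrak h/W$. Choose a valuation of $\mathbb C$, trivial on $\mathbb Q$, for which $j(\Sigma)$ is not integral. Compose the valuation at $m=0$ with the Gauss extension of this one to $\mathbb C(\mathfrak h)^W$. The reduction of $A$ is then a torus, and the decomposition group $D$ acts on its characters through the reflection representation of $W$.

In particular $A$ is simple over $K$, so we may take $G'$ simple, of rank $r'$ and with Weyl group $W'$. The characters of the torus are realised in the homology of the dual graph of the stable reduction of the cameral curve. Let $g$ be the genus of $C$. By the Riemann-Hurwitz formula, the number of branch points is at most $2n+r'(2-2g)$, and $r'\le n$ if $g\ge2$.

Suppose first that $G'$ is exceptional with $r'<n$, or classical with $g\geq2$. There are then fewer than $\nu$ branch points. The subgroup of $D$ fixing them acts trivially on the dual graph of the marked curve $C$, because $C$ is defined over $\mathbb C$. On the graph of the cover, it commutes with $W'$ and preserves each $W'$-orbit. So it acts through a product of subquotients of $W'$. Thus $S$ is a subquotient of $W'$. This is impossible: $|W'|<|S|$ in the exceptional case, and $W'\subset S_{16}$ in the classical case.

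Suppose next that $G'$ is classical and $g\le1$. Then $A$, or $A\times J(C)$ in type $A$, is isogenous to the Prym variety of a double cover, possibly disconnected. Its space of characters $U$ has dimension at most $n+1$, and consists of the anti-invariant cycles of a graph with involution. So $U$ is defined by linear equations in edge variables, with each variable occurring in at most two equations.

Use every equation with at most two terms to eliminate a variable. This preserves the last property. Eventually each equation has at least three terms, and then at most $3\dim U$ variables remain. The edges therefore define at most $3(n+1)<\nu$ lines in $U^*$. These lines span $U^*$ and are permuted by $D$.

Restricting them to $\mathfrak h$ gives a non-empty $W$-invariant set of fewer than $\nu$ lines. The commutator subgroup of $W$ must fix each of them, contrary to irreducibility. ∎

Whether a group of type $E$ can serve remains open.
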